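\documentclass[twocolumn,prl]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bxi}{{\bm\xi}}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}
\title{Exact Inference of Flocking Dynamics from Unlabeled Snapshots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the alignment dynamics of a flock can be inferred without following any bird from one snapshot to the next. When the interaction network rearranges, self-propulsion acts as a clock, and the equal-time statistics of positions and flight directions determine the alignment strength and the noise separately. We express both in closed form through three equal-time correlation functions, and prove that the formulas are nondegenerate for nearest-neighbor, metric and Voronoi interactions. Unlike existing dynamical maximum entropy methods, they are exact at any sampling interval and any polarization. The error on the couplings has the optimal dependence on the number and spacing of the snapshots. For nearest-neighbor flocks that stay locally aligned and do not collapse, the number of independent snapshots required does not grow with the size of the flock.
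\end{abstract}

\maketitle

The collective motion of birds, fish and self-propelled colloids results from a competition between local alignment and noise, on a network that the motion itself keeps rearranging \cite{vicsek}. Measuring the alignment strength $J$, its range $n_c$ and the noise level $T$ is the basic inverse problem of the field. Static maximum entropy models \cite{bialek} fit single configurations to a Boltzmann distribution. They give access to the ratio $J/T$ only, and overestimate $n_c$ when neighbors are exchanged quickly. Cavagna {\it et al.} \cite{cavagna} addressed both defects by adding correlations between consecutive frames. Their method needs tracked individuals, a highly polarized group, and a sampling interval $\delta t$ short enough to resolve the dynamics. Indeed, their estimate of $J$ is a bounded quantity divided by $\delta t$, and tends to zero when frames are far apart. They left slow sampling, and symmetries other than the polar one, as open problems.

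Mora {\it et al.} \cite{mora} later integrated the spin-wave equations exactly between two frames. This allows $\delta t$ to exceed the alignment time, but it still requires tracking, high polarization, and a network that does not change during $\delta t$. General schemes for learning stochastic forces \cite{sfi} also rely on short increments of labeled trajectories. For overdamped gradient systems, labels can be avoided by following the evolution of the empirical density \cite{weilu}.

An alternative is to use only the steady state. The classical tool is that the generator of the dynamics, applied to any observable, has zero mean \cite{hansen}, and steady-state samples have been used to learn spin networks and interaction kernels \cite{steady}. The difficulty is that different dynamics can share a steady state, so that in general drift and noise cannot both be recovered \cite{liu}. For flocks, the closest work is that of Ferretti {\it et al.} \cite{ferretti}. They found that irreversibility leaves asymmetries in the steady-state distribution, and suggested that these could be informative about the interactions.

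In this paper we prove that the steady state of a rearranging flock does determine $J$ and $T$ separately. We then show that a few explicit correlation functions are enough to compute them, together with the interaction range, and we bound the statistical error. No expansion in $\delta t$ or in spin waves is made, and no closure is assumed. Proofs are given in the Appendix.

We consider $N$ birds in a periodic box of side $L$ in $d\ge2$ dimensions, with positions $\br=(r_1,\ldots,r_N)$ and unit flight directions $\bs=(s_1,\ldots,s_N)$. They obey the continuous-time Vicsek dynamics to which the maximum entropy construction of Refs.~\cite{cavagna,mora} leads:
\beq\label{eq:model}
\begin{split}
dr_i&=v_0\,s_i\,dt,\\
ds_i&=\Pi_i\Big[\sum_{j\ne i}J_{ij}(\br)\,s_j\,dt+\sqrt{2T}\circ dW_i\Big].
\end{split}
\eeq
Here $\Pi_i$ projects perpendicularly to $s_i$, the $W_i$ are independent Brownian motions, $\circ$ denotes the Stratonovich convention, and $T>0$. The couplings are bounded measurable functions of the positions, and may be discontinuous or nonreciprocal. A snapshot is a value of $(\br,\bs)$. The speed $v_0>0$ is taken as known; otherwise our results apply to $J_{ij}/v_0$ and $T/v_0$. The dynamics has a unique steady state, whose density $P(\br,\bs)$ is positive and continuous (see Appendix). We write $\av{\cdot}$ for averages over $P$, and identify functions that agree almost everywhere.

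Knowing $v_0$ does not by itself set a time scale for alignment. If the couplings are constant, $P$ does not depend on $\br$, the speed drops out of the stationary equation, and $(\lambda J_{ij},\lambda T)$ gives the same $P$ for every $\lambda>0$. Our first result is that rearrangement removes this ambiguity.

{\bf I.} {\it Suppose that $J_{ij}+J_{ji}$ is not constant for at least one pair. Then any model of the form \eqref{eq:model} with the same speed and the same steady state has the same $T$, and the same functions $J_{ij}(\br)+J_{ji}(\br)$ for all pairs.}

Among reciprocal models, snapshots therefore determine the dynamics if and only if the network rearranges. This is an out-of-equilibrium analogue of Henderson's theorem for liquids \cite{henderson}, in which the temperature is recovered as well. It rests on a symmetry: reversing all flight directions preserves alignment and noise, but changes the sign of self-propulsion. The antisymmetric part of the couplings cannot always be recovered, since purely antisymmetric couplings leave $P$ uniform.

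The full distribution $P$ cannot be measured in practice, and we now replace it by a few observables. As in Ref.~\cite{cavagna}, let $J_{ij}=Jn_{ij}(\br)$, where the rule $n_{ij}\in\{0,1\}$ says whether $j$ is a neighbor of $i$. The usual choices are the $n_c$ nearest neighbors (NN), all birds within a metric range $r_c$, and Voronoi neighbors \cite{topo}. We define a blurred rule of width $\ep$,
\beq\label{eq:blur}
n^\ep_{ij}(\br)=\E_\xi\,n_{ij}(\br+\ep\bxi),
\eeq
where $\bxi=(\xi_1,\ldots,\xi_N)$ is a standard Gaussian vector. It is the probability that $j$ is a neighbor of $i$ after all positions are jittered. Being smooth, it has a time derivative, which can be computed from a single snapshot because velocities are part of the configuration:
\beq\label{eq:ndot}
\dot n^\ep_{ij}=\frac{v_0}{\ep}\,\E_\xi\Big[n_{ij}(\br+\ep\bxi)\sum_l s_l\cdot\xi_l\Big].
\eeq

\begin{table}
\begin{center}
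\begin{tabular}{|l|l|}
\hline
$C_\ep$ & $(1/N)\sum_{ij}\av{n^\ep_{ij}\;s_i\cdot s_j}$\\
\hline
$\Omega_\ep$ & $(1/N)\sum_{ij}\av{\dot n^\ep_{ij}\;s_i\cdot s_j}$\\
\hline
$Q_\ep$ & $(1/N)\sum_{ij}\av{n^\ep_{ij}\,(s_j\cdot h_i+s_i\cdot h_j)}$\\
\hline
\end{tabular}
\caption{\label{table}Equal-time correlation functions. The local field $h_i=\Pi_i\sum_l n_{il}s_l$ is built with the unblurred rule.}
\end{center}
\end{table}

In the steady state, $\sum_{ij}n^\ep_{ij}\,s_i\cdot s_j$ has zero mean rate of change. Adding the contributions of rearrangement, noise and alignment gives, for every $\ep>0$,
\beq\label{eq:balance}
\Omega_\ep=2(d-1)\,T\,C_\ep-J\,Q_\ep,
\eeq
in terms of the correlation functions of Table~\ref{table}. The quantity $\Omega_\ep$ plays the role of the network term that is measured from two frames in Ref.~\cite{cavagna}. Writing Eq.~\eqref{eq:balance} for two widths $\ep_1$ and $\ep_2$, we obtain
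\beq\label{eq:inference}
\begin{split}
J&=\frac{C_{\ep_1}\Omega_{\ep_2}-C_{\ep_2}\Omega_{\ep_1}}{D},\\
T&=\frac{Q_{\ep_1}\Omega_{\ep_2}-Q_{\ep_2}\Omega_{\ep_1}}{2(d-1)D},
\end{split}
\eeq
where
\beq
D(\ep_1,\ep_2)=C_{\ep_2}Q_{\ep_1}-C_{\ep_1}Q_{\ep_2}.
\eeq
These expressions use neither the identities of the birds nor the times of the snapshots.

The real question is whether $D\neq0$. If the directions followed a Boltzmann distribution on the instantaneous network, integration by parts would give $JQ_\ep=2(d-1)TC_\ep$, and $D$ would vanish identically. This never happens under Eq.~\eqref{eq:model}. When two neighbors are exchanged the torque jumps, while the distribution of directions stays continuous. Blurring therefore changes $Q_\ep$, which contains the torque, more than it changes $C_\ep$.

To infer the range as well, we take a combination of $K$ rules, $J_{ij}=\sum_\alpha J_\alpha n^\alpha_{ij}$. Equation~\eqref{eq:balance} becomes
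\beq\label{eq:multi}
\Omega^\alpha_\ep=2(d-1)\,T\,C^\alpha_\ep-\sum_\beta Q^{\alpha\beta}_\ep J_\beta,
\eeq
where $\alpha$ labels the blurred rule and $\beta$ the rule in the local field. We allow two kinds of families:
(i) arbitrary reciprocal rules, no nontrivial combination of which is constant;
(ii) NN rules with distinct $n_c\le N-2$, together with metric rules with distinct $r_c<L/2$.
The first kind includes Voronoi interactions. The second includes every finite-range function of the neighbor rank, and lets topological and metric interactions compete in one linear fit. Our main result is the following.

{\bf II.} {\it Take a family of either kind, with the $J_\alpha$ not all zero. For almost every choice of $K+1$ widths, Eqs.~\eqref{eq:multi} have the true $(T,J_1,\ldots,J_K)$ as their only solution. In particular $D\ne0$ for $K=1$. Suppose that the correlations are averaged over $M$ snapshots, taken at any interval $\delta t$ from any initial state. Then for $\eta\le1$ the least-squares solution satisfies
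\beq\label{eq:error}
\Prob(\mathrm{error}>\eta)\le\frac{c}{M_{\rm eff}\,\eta^2},
\eeq
where $M_{\rm eff}=M\min(1,\delta t/\tau)$, and $c$ and $\tau$ do not depend on $M$, $\delta t$ or $\eta$. In the minimax sense, no method determines the couplings with an error of smaller order than $M_{\rm eff}^{-1/2}$, even if it is given the labels.}

The widths need not be small, so that two widths drawn at random around the distance between neighbors will do. The result holds in ordered and disordered states alike. It also holds for nematic alignment, and for any smooth nonconstant interaction depending on $s_i\cdot s_j$ (see Appendix).

The constants in Eq.~\eqref{eq:error} may depend on $N$, and one may fear that the signal fades in large groups. Consider the NN rule at fixed $n_c$, $J$, $T$ and $v_0$, with $N,L\to\infty$. Let $\rho$ be the distance from a given bird to its $(n_c+1)$th neighbor, and $m(R)$ the number of birds within distance $R$ of it. In a fixed unit of length, the variable
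\beq
\Gamma=\rho+\sup_{R\ge0}\frac{m(R)}{(1+R)^d}
\eeq
is large when that bird is either isolated or crowded.

{\bf III.} {\it Suppose that each moment of $\Gamma$ stays bounded, and that the unblurred neighbor correlation $C_0$ stays above a positive constant. Then there are widths $\ep_1,\ep_2$ and a constant $c>0$, independent of $N$ and $L$, such that $D\ge c$ in all large flocks. With $M$ independent steady-state snapshots, Eqs.~\eqref{eq:inference} satisfy $\Prob(\mathrm{error}>\eta)\le12\,e^{-cM\eta^2}$ for $\eta\le1$.}

We assume these two conditions and do not derive them from Eq.~\eqref{eq:model}. They concern observable quantities, and $D$ itself can be measured on any dataset.

In summary, the exchange of neighbors that spoils equilibrium inference also writes the dynamical parameters into equal-time correlations, from which a linear system recovers them. For the model of Refs.~\cite{cavagna,mora}, this removes the restrictions on sampling interval and polarization, as well as the need to track individuals between snapshots.

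The method requires instantaneous flight directions. These are available from the body axis of fish, bacteria or polar disks, or from a short burst of frames. Our constants are not explicit, and we expect them to deteriorate when neighbors are exchanged very slowly, as in starling flocks \cite{mora}; tracking should remain preferable there. We have not tested the formulas on simulated or field data. Finally, updates are assumed to be continuous in time and of first order. Whether snapshots also determine an inertial dynamics, in which turning rates are hidden, remains open.

\section{Appendix}

\subsection*{Generator and balance equations}

Let $\nabla$ and $\Delta$ be the gradient and Laplacian on the product of the $N$ spheres, and let $\A=\sum_i s_i\cdot\partial/\partial r_i$. For a matrix $B$ with zero diagonal, define
\beq
H_B=\sum_{ij}B_{ij}\,s_i\cdot s_j,\qquad (F_B)_i=\sum_jB_{ij}\Pi_is_j.
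\eeq
The generator of Eq.~\eqref{eq:model} is
\beq
\G=v_0\A+T\Delta+F_{J(\br)}\cdot\nabla,
\eeq
and $\av{\G f}=0$ for all smooth $f$. Since $\Delta H_B=-2(d-1)H_B$, the choice $f=H_{n^\ep}/N$ gives Eqs.~\eqref{eq:balance} and \eqref{eq:multi}.

We will use two identities. The first is
\beq\label{eq:div}
\nabla\cdot F_B=\tfrac12\Delta H_B.
\eeq
This function is even under $\bs\to-\bs$, and vanishes identically only if $B$ is antisymmetric. The second is
\beq\label{eq:square}
F_B\cdot\nabla H_B=
\begin{cases}
2|F_B|^2,&B\text{ symmetric},\\
|F_B|^2,&B\text{ has one nonzero row}.
\end{cases}
\eeq
We call a nonzero matrix of either type {\it simple}. By Eq.~\eqref{eq:div}, $F_B\not\equiv0$ when $B$ is simple. Below, $c$ and $c'$ are positive constants that may change from line to line.

\subsection*{Regularity of the steady state}

Take $m$ birds, possibly part of a larger flock, that start from a given state. Let them obey Eq.~\eqref{eq:model} with arbitrary nonanticipating torques bounded by $F_{\max}$, and call $X$ their displacements and directions at a time $\tau>0$. We prove the following.

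{\it $X$ has a bounded and H\"older continuous density $p$, which is bounded away from zero where all displacements are at most $v_0\tau/2$. The bounds and the H\"older exponent $\gamma$ depend only on $m$, $F_{\max}$, $\tau$, $v_0$, $T$ and $d$.}

We view the displacements on an auxiliary torus of side $4v_0\tau$, so that $X$ lies in a compact manifold of dimension $\nu=m(2d-1)$.

Consider first free birds. We use the H\"ormander--Kusuoka--Stroock theorem \cite{hormander} for smooth diffusions on a compact manifold. It assumes that the noise fields, and their iterated brackets with each other and with the drift, span every tangent space. It states that the transition density $p^0_h(x,y)$ is then smooth, with a $C^1$ norm at most $ch^{-\kappa}$ for some $\kappa$ and all times $h\le\tau$. Here the noise fields are $V_{ia}=(\Pi_ie_a)\cdot\nabla_i$, with $e_a$ an orthonormal basis. They span the angular directions, and the spatial ones are spanned by
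\beq
\begin{split}
[V_{ia},\A]&=(\Pi_ie_a)\cdot\partial/\partial r_i,\\
\textstyle\sum_a[V_{ia},[V_{ia},\A]]&=-(d-1)\,s_i\cdot\partial/\partial r_i.
\end{split}
\eeq

Let $y$ have displacements at most $v_0\tau/2$. Free motion preserves volume, so $\int p^0_{\tau/8}(z,y)\,dz=1$. Hence $p^0_{\tau/8}(\cdot,y)>0$ on some open set, in which displacements are at most $5v_0\tau/8$. The birds can be steered into this set at time $7\tau/8$. By the support theorem \cite{support}, an open set that can be reached by steering is reached with positive probability. Thus $p^0_\tau(x,y)>0$, uniformly by compactness.

We now restore the torques, using the freezing and interpolation technique of Ref.~\cite{fournier}. Let $Z_h$ be the Girsanov weight that switches off the $m$ torques during $[\tau-h,\tau]$. Since they are bounded, all moments of $Z_h$ and $1/Z_h$ are bounded, and $\|Z_h-1\|_b=O(\sqrt h)$ for every finite $b$. Under the weight $Z_h$, the density $p_h$ of $X$ is a mixture of free kernels, so $\|p_h\|_{C^1}\le ch^{-\kappa}$. For any function $g$ and any $a>1$, H\"older's inequality gives in turn
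\beq
\begin{split}
\E|g(X)|&\le c\,\big(\E[Z_\tau|g(X)|^a]\big)^{1/a}\le c\|g\|_a,\\
|\E[(1-Z_h)g(X)]|&\le c\sqrt h\,\big(\E|g(X)|^a\big)^{1/a}\\
&\le c\sqrt h\,\|g\|_{a^2}.
\end{split}
\eeq
By duality, $p$ exists and $\|p-p_h\|_b=O(\sqrt h)$ for every finite $b$. We apply the inequality
\beq
\|w\|_\infty\le c\,\|w\|_b^{b/(b+\nu)}\,\|w\|_{C^1}^{\nu/(b+\nu)}
\eeq
to $w=p_h-p_{h/2}$. For large $b$ it gives $\|w\|_\infty\le ch^{1/3}$, and summing over $h,h/2,\ldots$ gives $\|p-p_h\|_\infty\le ch^{1/3}$. Therefore
\beq
|p(y)-p(y')|\le ch^{1/3}+ch^{-\kappa}|y-y'|
\eeq
for all $h\le\tau$, which is H\"older continuity with $\gamma=1/(1+3\kappa)$.

For the lower bound, let $E$ be a ball of small radius $\eta$ around $y$. Then
\beq
c\eta^\nu\le\E[Z_\tau1_{X\in E}]\le c'\,\Prob(X\in E)^{1/a},
\eeq
so that $p(y)\ge c\eta^{(a-1)\nu}-c'\eta^\gamma$. This is positive if we fix $a$ with $(a-1)\nu<\gamma$ and then take $\eta$ small.

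For the whole flock, take $m=N$ and $v_0\tau=L\sqrt d$. Girsanov's formula defines the process uniquely in law. Its transition density $P_\tau(x,y)$ in the physical box is bounded above and below, and H\"older in $y$, uniformly in $x$. The lower bound is Doeblin's condition: each step $\tau$ contracts total variation distances by a fixed factor. There is thus a unique steady state, approached exponentially fast. Its density $P(y)=\int P(x)P_\tau(x,y)\,dx$ is H\"older continuous and bounded away from zero.

\subsection*{Uniqueness of the dynamics}

To prove result I, we first note that {\it if the flow of $F_B$ preserves a continuous positive density on the spheres, then $B$ is antisymmetric.} Indeed, for a unit vector $e$ and signs $\sigma_i=\pm1$, the configuration $s_i=\sigma_ie$ is a fixed point of this flow. Invariance of the density forces the Jacobian of the flow to equal one at a fixed point, so $\nabla\cdot F_B=0$ there. This reads $\sum_{ij}B_{ij}\sigma_i\sigma_j=0$ for all signs, whence $B_{ij}+B_{ji}=0$.

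Now let two models share $P$, and call $\delta J$ and $\delta T$ the differences between their parameters. Subtracting the two stationarity conditions removes the transport term. For almost every $\br$ and all smooth $f(\bs)$ we get
\beq\label{eq:diff}
\int d\bs\,P(\br,\bs)\,\big(\delta T\,\Delta+F_{\delta J(\br)}\cdot\nabla\big)f=0.
\eeq

Suppose that $\delta T\ne0$. Then $P(\br,\cdot)$ is invariant for the elliptic diffusion with generator $\Delta+F_{\delta J/\delta T}\cdot\nabla$. The product of spheres is compact and connected, so this invariant density is unique up to a factor. The diffusion is symmetric under $\bs\to-\bs$, and therefore $P(\br,-\bs)=P(\br,\bs)$.

Apply $\av{\G f}=0$ to $f(\br,\bs)$ and to $f(\br,-\bs)$. As $P$ is even, the two equations differ only by the sign of the transport term, so that $\av{\A f}=0$ for all $f$. The Fourier coefficients of $P$ with respect to $\br$ then obey $(\sum_iq_i\cdot s_i)\hat P_{\mathbf q}(\bs)=0$. They vanish for $\mathbf q\neq0$, and $P$ depends on $\bs$ alone.

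Stationarity now says that $P(\bs)$ is invariant for $T\Delta+F_{J(\br)}\cdot\nabla$, for almost every $\br$. Subtracting this condition at two points, the flow of $F_{J(\br)-J(\br')}$ preserves $P$. By our first remark, $J_{ij}+J_{ji}$ is then constant for every pair, contrary to the hypothesis.

Hence $\delta T=0$, and the same remark applied to Eq.~\eqref{eq:diff} shows that $\delta J(\br)$ is antisymmetric.

\subsection*{Correlation between neighbors}

We will need the identity
\beq\label{eq:fisher}
-\tfrac12\av{\Delta H_J}=T\int\frac{|\nabla P|^2}{P}>0,
\eeq
valid unless $J(\br)$ is antisymmetric almost everywhere.

Blur the stationary equation in $\br$, as in Eq.~\eqref{eq:blur}:
\beq
v_0\A P^\ep=T\Delta P^\ep-\nabla\cdot(F_JP)^\ep.
\eeq
Both $\A P^\ep$ and $(F_JP)^\ep$ are bounded, so $\nabla P^\ep$ is square integrable by elliptic regularity on the spheres. Multiply by $\ln P^\ep$ and integrate. The left-hand side is a total derivative in $\br$, and we are left with
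\beq
T\int\frac{|\nabla P^\ep|^2}{P^\ep}=\int\frac{(F_JP)^\ep\cdot\nabla P^\ep}{P^\ep}.
\eeq
By the Cauchy--Schwarz inequality, $\nabla P^\ep$ is bounded in $L^2$ uniformly in $\ep$. Hence $\nabla P\in L^2$ and $\nabla P^\ep\to\nabla P$ in $L^2$. The right-hand side tends to $\int F_J\cdot\nabla P$, and Eq.~\eqref{eq:div} gives the equality in Eq.~\eqref{eq:fisher}.

If the integral vanished, $P$ would depend on $\br$ alone, with $v_0\A P=-P\,\nabla\cdot F_J$. One side is odd in $\bs$ and the other even. Both would vanish, and $J$ would be antisymmetric.

\subsection*{Geometry of neighbor exchanges}

Rules of kind (ii) depend only on the signs of the {\it comparisons} $r_{ij}-r_{ik}$ and $r_{ij}-r_c$, where $r_{ij}$ is the distance between two birds. Flipping a comparison of the first type affects only row $i$, and flipping one of the second type makes a symmetric change. Each rule has exchanges at which it alone changes. It follows that, for both kinds of families, every nontrivial combination of the rules has a nonconstant symmetric part.

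Let $\br$ be uniformly distributed and $\br'=\br+\ep\bxi$. {\it The probability that two different comparisons flip between $\br$ and $\br'$ is $o(\ep)$.}

To see this, write the first comparison as $g=r_{ij}-R$, with $R$ independent of $r_j$. Polar coordinates for $r_j$ around $r_i$ show that the set $|g|\le\eta$ has measure $O(\eta)$. By dominated convergence, its intersection with $|g'|\le\eta$ has measure $o(\eta)$, provided that $g'\ne0$ almost everywhere on the surface $g=0$. There are two cases. If $g'$ contains a distance $r_{jl}$ with $l\neq i$, then $g'=0$ confines $r_j$ to planes, or to spheres centered on $r_l$ and its periodic images. These meet the sphere $r_{ij}=R$ in a null set. Otherwise, substituting $r_{ij}=R$ turns $g'$ into a comparison among the other birds or into a nonzero constant. Finally, a comparison can flip only if it is smaller than $4\ep|\bxi|$ in absolute value, and averaging over $\bxi$ gives the claim.

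\subsection*{Nondegeneracy of the inference equations}

Let $(t,a_1,\ldots,a_K)$ solve the homogeneous version of Eqs.~\eqref{eq:multi} for all $\alpha$ and all $\ep>0$. We show that it is zero. Set $u(\br)=\sum_\alpha a_\alpha n^\alpha(\br)$, and define the linear form
\beq
W_\br(B)=\int d\bs\,P(\br,\bs)\,\big(t\Delta+F_{u(\br)}\cdot\nabla\big)H_B.
\eeq
Summing the equations with weights $a_\alpha$ gives $\E\,W_\br(u(\br'))=0$, with $\br$ and $\br'$ as in the previous section. Letting $\ep\to0$, we also have $\E\,W_\br(u(\br))=0$. Put $B=u(\br)-u(\br')$. Since $(\br,\br')$ and $(\br',\br)$ have the same distribution,
\beq\label{eq:sym}
\E\,[W_\br(B)-W_{\br'}(B)]=0.
\eeq
The bracket equals
\beq\label{eq:split}
\begin{split}
&\int d\bs\,P(\br,\bs)\,F_B\cdot\nabla H_B\\
&+\int d\bs\,[P(\br,\bs)-P(\br',\bs)]\big(t\Delta+F_{u(\br')}\cdot\nabla\big)H_B.
\end{split}
\eeq
Both terms are bounded, and vanish when $B=0$. The matrix $B$ takes finitely many values and $P$ is bounded below. By Eq.~\eqref{eq:square}, the first term is thus at least $c$ whenever $B$ is simple. By H\"older continuity, the second is $O(\ep^{\gamma/2})$ unless $|\bxi|>\ep^{-1/2}$, which has probability $o(\ep)$. A nonzero $B$ is always simple for families of kind (i). For kind (ii) it is simple outside an event of probability $o(\ep)$. With $\phi(\ep)=\Prob(B\ne0)$, Eq.~\eqref{eq:sym} therefore gives
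\beq
0\ge(c-c'\ep^{\gamma/2})\,\phi(\ep)-o(\ep),
\eeq
that is, $\phi(\ep)=o(\ep)$.

Cutting the segment from $\br$ to $\br'$ into $n$ equal parts shows that $\phi(\ep)\le n\phi(\ep/n)$. Letting $n\to\infty$ gives $\phi(\ep)=0$. So $u$ is constant, and all the $a_\alpha$ vanish. The equations reduce to $t\av{\Delta H_{n^\alpha}}=0$ at $\ep=0$. Summing them with weights $J_\alpha$ and using Eq.~\eqref{eq:fisher}, we find $t=0$.

Among all pairs $(\alpha,\ep)$ there are consequently $K+1$ linearly independent equations. Their determinant is a real analytic function of the $K+1$ widths, because each coefficient is a Fourier series $\sum_{\mathbf q}b_{\mathbf q}e^{-\ep^2|\mathbf q|^2/2}$ with $\sum|b_{\mathbf q}|<\infty$. It is not identically zero, so it vanishes only on a null set. This proves the first part of result II.

\subsection*{Statistical error and optimality}

Fix such widths, and let $\tau=L\sqrt d/v_0$. The observables of Table~\ref{table} are bounded. Let $f$ be one of them minus its steady-state mean, and $f_n$ its value in snapshot $n$. From any initial state, Doeblin's condition gives $|\E f_nf_{n'}|\le c\,e^{-c'|n-n'|\delta t}$. Each empirical average thus has mean square error $O(1/M_{\rm eff})$. The least-squares solution is a smooth function of these averages near a system of full rank, and Chebyshev's inequality gives Eq.~\eqref{eq:error}.

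For the converse, shift one coupling by $\eta\le1$, keeping $T$ and the initial state fixed. Call $P'_t$ the new transition density. For $t\le\tau$, Girsanov's formula bounds the relative entropy between $P_t(x,\cdot)$ and $P'_t(x,\cdot)$ by $c\eta^2t$. Pinsker's inequality and Doeblin's contraction then bound their total variation distance by $c\eta$ at all times. For $t>\tau$ we write
\beq
P_t-P'_t=(P_{t-\tau}-P'_{t-\tau})P_\tau+P'_{t-\tau}(P_\tau-P'_\tau).
\eeq
The first term is $O(\eta)$ pointwise, since $P_\tau$ is bounded. The second is $O(\eta)$ in $L^2$, since relative entropy controls the squared $L^2$ distance between bounded densities. As $P'_t$ is bounded below, the $\chi^2$ divergence, and with it the relative entropy, is $O(\eta^2)$ uniformly in $t>\tau$.

By the Markov property, the relative entropy between the two sequences of $M$ labeled snapshots is at most $c\eta^2M_{\rm eff}$. When $\eta$ is a small multiple of $\min(1,M_{\rm eff}^{-1/2})$, no test can reliably tell the two models apart. Any estimator then errs by at least $\eta/2$, with probability at least $1/4$, under one of them \cite{tsybakov}. This completes the proof of result II.

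\subsection*{Large flocks}

In this section all constants and error terms are uniform in $N$ and $L$. We first show that
\beq\label{eq:slopes}
C_0-C_\ep=o(\ep),\qquad c\,\ep\le Q_0-Q_\ep\le c'\ep
\eeq
for small $\ep$. The steady state is symmetric under relabeling. Both differences can therefore be written $\E\sum_jB_j\,g_j(\br,\bs)$, where $(\br,\bs)$ is now drawn from $P$ and $B_j=n_{1j}(\br)-n_{1j}(\br')$. For $C$ we have $g_j=s_1\cdot s_j$, and for $Q$ we have $g_j=s_j\cdot h_1+s_1\cdot h_j$. The sum is bounded, and vanishes unless the jitter changes the neighbors of bird 1.

{\it Reduction to nearby birds.} Choose $\Gamma_0$ with $\Prob(\Gamma\le\Gamma_0)\ge1/2$, and now define $\tau$ by $v_0\tau=2\Gamma_0+4$. We condition on the configuration a time $\tau$ before the snapshot. The variables $\rho$ and $\Gamma$ refer to bird 1 at that time, and its position then is our origin. Let $\ell=\rho+v_0\tau+1$, and let $S$ be the set of birds initially within $20\ell$ of the origin. Its size is bounded by a polynomial in $\Gamma$.

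Suppose that the birds of $S$ are jittered by at most $1$, and that each other bird is jittered by at most half its initial distance from the origin. By the Gaussian tails and the moments of $\Gamma$, this fails with probability $o(\ep)$. In both $\br$ and $\br'$, at least $n_c+2$ birds, including bird 1, then lie within $\ell$ of the origin. The neighbors of bird 1 in either configuration lie within $3\ell$, and their own neighbors in $\br$ lie within $7\ell+2$. Birds outside $S$ stay beyond $9\ell$. Up to an error $o(\ep)$, we may thus compute $B_j$ and $g_j$ from the birds of $S$ alone. Their torques are bounded by $|J|n_c$, so our regularity result applies to their conditional density $p$, and to that of any subset.

{\it Crowded or isolated birds.} The neighbors of bird 1 change only if some comparison $r_{1j}-r_{1k}$ flips. The conditional density of three birds is bounded by a constant, and each is confined to a ball of radius $v_0\tau$. Each flip thus has probability $O(\ep)$. The event $\Gamma>\Gamma_1$ contributes at most
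\beq\label{eq:tail}
c\,\ep\,\E\big[|S|^2\,1_{\Gamma>\Gamma_1}\big]
\eeq
to either difference. For $\Gamma_1=0$ this gives the upper bound in Eq.~\eqref{eq:slopes}. The expectation tends to zero uniformly as $\Gamma_1\to\infty$.

{\it Typical birds.} When $\Gamma\le\Gamma_1$, we have a bounded number of birds in a bounded region, and $p$ is uniformly H\"older. Exchanging $\br$ and $\br'$, the conditional expectation becomes
\beq
\frac12\,\E_\xi\!\int\! d\br\,d\bs\sum_jB_j\,\big[(p\,g_j)(\br,\bs)-(p\,g_j)(\br',\bs)\big].
\eeq
The variation of $p$ contributes $O(\ep^{1+\gamma})$, and multiple flips contribute $o(\ep)$. For $C$ nothing else remains, because $g_j$ does not depend on positions. For $Q$, a single exchange of the neighbors $j$ and $k$ leaves the integrand
\beq\label{eq:exchange}
p(\br,\bs)\,|\Pi_1(s_j-s_k)|^2\ge0.
\eeq

When $\Gamma\le\Gamma_0$, the density $p$ is bounded below for all displacements up to $\Gamma_0+2$. This allows the following arrangement, with any directions. Bird 1 and its $n_c-1$ initially nearest neighbors lie within $1/10$ of the origin. The next two, $j$ and $k$, lie at distances between $1/2$ and $3/4$. All other birds lie beyond distance $1$. Then $j$ and $k$ have ranks $n_c$ and $n_c+1$, and the jitter exchanges them on a set of measure at least $c\ep$. Equation~\eqref{eq:exchange} therefore contributes at least $c\ep$, with $c$ independent of $\Gamma_1\ge\Gamma_0$. Taking first $\Gamma_1$ large in Eq.~\eqref{eq:tail}, and then $\ep$ small, proves Eq.~\eqref{eq:slopes}.

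{\it The determinant.} Since $C_0\ge c$ and $|Q_0|\le2n_c^2$,
\beq
D(0,\ep)=C_0(Q_0-Q_\ep)-Q_0(C_0-C_\ep)\ge c\,\ep
\eeq
for small $\ep$. Moreover $D(\ep_1,\ep_2)=D(0,\ep_2)+O(\ep_1)$. Fixing a small $\ep_2$, and then a sufficiently smaller $\ep_1$, bounds $D$ away from zero.

{\it Sampling error.} In every snapshot, the observables that define $C_\ep$ and $Q_\ep$ are bounded by $n_c$ and $2n_c^2$. To bound the third one we use Stone's argument \cite{stone}. In a cone of opening less than $60^\circ$ around a bird, only the $n_c$ closest birds can have it as a neighbor. Moving one bird thus changes $O(n_c)$ entries of $n_{ij}$. The Efron--Stein inequality \cite{blm} then bounds the variance of $H_{n(\br+\ep\bxi)}$ over $\bxi$ by $c\,n_c^2N$. The sum $\sum_ls_l\cdot\xi_l$ has mean zero and variance $N$, so Eq.~\eqref{eq:ndot} and the Cauchy--Schwarz inequality give
\beq
\frac1N\Big|\sum_{ij}\dot n^\ep_{ij}\,s_i\cdot s_j\Big|\le\frac{c\,v_0n_c}{\ep}.
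\eeq
The six averages in Eqs.~\eqref{eq:inference} are therefore means of uniformly bounded variables. Hoeffding's inequality \cite{blm} and the lower bound on $D$ give result III.

\subsection*{Nematic and other symmetries}

Let $U$ be a smooth nonconstant function on $[-1,1]$, for instance $U(x)=x^2/2$ for nematic alignment. Redefine
\beq
\begin{split}
H_B&=\sum_{ij}B_{ij}U(s_i\cdot s_j),\\
(F_B)_i&=\sum_jB_{ij}\nabla_iU(s_i\cdot s_j).
\end{split}
\eeq
The inference equations are again $\av{\G H_{n^\ep}}=0$ for each rule, and they remain linear in $T$ and the $J_\alpha$. The proof of result II used only bounded torques and the properties stated with Eqs.~\eqref{eq:div} and \eqref{eq:square}. Both identities still hold, and $\Delta H_B$ is still even. The functions $\Delta U(s_i\cdot s_j)$ are nonzero and integrate to zero over either direction, so they are orthogonal for different pairs. Hence $\Delta H_B\equiv0$ only for antisymmetric $B$, and result II holds unchanged.

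\end{document}
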